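\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Uq}{\mathrm{U}_q}
\newcommand{\p}{\mathfrak{p}_n}
\newcommand{\hp}{\widehat{\mathfrak{p}}_n}
\newcommand{\Lp}{\mathfrak{L}_n}
\newcommand{\gl}{\mathfrak{gl}_{n|n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sA}{\mathsf{A}}
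\newcommand{\mt}{\mathsf{t}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\check{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks[1]

\begin{document}

\title{The quantum affine periplectic superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahmed, Grantcharov and Guay quantized the periplectic Lie superalgebra $\p$ and raised the problem of constructing quantum affine superalgebras of type $P$ in the Faddeev--Reshetikhin--Takhtajan formalism. We solve this problem. We find a trigonometric $R$-matrix of type $P$ and use it to define a Hopf superalgebra $\Uq(\hp)$ containing $\Uq(\p)$. We prove a Poincar\'e--Birkhoff--Witt theorem at arbitrary central charge, and identify the classical limit with a twisted affine Lie superbialgebra. No universal $\mathcal R$-matrix is available, so the proofs rest on intertwining operators built directly from the matrix that defines $\Uq(\p)$. We also establish a Schur--Weyl duality with affine Hecke algebras, which yields families of finite-dimensional irreducible modules together with their characters.
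\bigskip

\noindent\textit{MSC(2020):} 17B37, 16T25, 20C08.
\bigskip

\noindent\textit{Keywords:} Periplectic Lie superalgebra; Quantum affine superalgebra; Yang--Baxter equation; Schur--Weyl duality.
\end{abstract}

\section{Introduction}

Let $V$ be a vector superspace and $R(x,y)\in\End(V)^{\otimes2}$ a solution of the Yang--Baxter equation
$$R^{12}(x,y)R^{13}(x,z)R^{23}(y,z)=R^{23}(y,z)R^{13}(x,z)R^{12}(x,y).$$
The Faddeev--Reshetikhin--Takhtajan (FRT) formalism \cite{FRT} attaches a Hopf superalgebra to it. Constant, rational and trigonometric solutions lead to quantum enveloping superalgebras, Yangians and quantum affine superalgebras, respectively. To quantize a given Lie superalgebra in this way, one must find the matrix and then prove that the resulting superalgebra has the right size.

The queer and periplectic Lie superalgebras $\mathfrak q_n$ and $\p$ are the fixed points of involutions of $\gl$ that change the sign of the supertrace form. Classical $r$-matrices associated with such automorphisms go back to Leites and Serganova \cite{LS84}. In type $Q$, all three quantizations are known. The constant one is due to Olshanski \cite{Ol92} and the Yangian to Nazarov \cite{Na92}. The twisted quantum affine superalgebra was constructed by Chen and Guay \cite{CG12}; see also the work of Jones and Nazarov \cite{JN99}.

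In type $P$, the Yangian was introduced and studied by Nazarov \cite{Na92,Na24}. The superalgebra $\Uq(\p)$ was found much later by Ahmed, Grantcharov and Guay \cite{AGG21}, who studied its highest weight modules in \cite{AGG22}. Its centralizer algebras have been organized into the periplectic $q$-Brauer category by Rui and Song \cite{RS22}, and Barbier and Schelstraete \cite{BS26} have recently studied a quantized affine VW supercategory. The construction of a quantum affine superalgebra of type $P$ by the FRT formalism was proposed in the introduction of \cite{AGG21}. To our knowledge, neither this superalgebra nor its $R$-matrix has been found so far.

In this paper we construct both. The Lie superalgebra to be quantized is the central extension $\hp$ of the twisted loop superalgebra
$$\Lp=\big\{X(z)\in\gl[z,z^{-1}]\ \big|\ \iota(X(z))=X(z^{-1})\big\},$$
where $\iota$ is the involution that defines $\p$. Our main results, Theorems~\ref{thm:PBW} and~\ref{thm:limit}, state that the Hopf superalgebra $\Uq(\hp)$ has a Poincar\'e--Birkhoff--Witt (PBW) basis, contains $\Uq(\p)$, and quantizes a Lie superbialgebra structure on $\hp$. Unlike the formal deformations given by Etingof--Kazhdan quantization \cite{Ge06}, it is defined over $\CC(q)$ by explicit generators and relations.

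Our approach has some resemblance to the proof by Chang and Wang \cite{CW22} of the first fundamental theorem of invariant theory for $\Uq(\mathfrak q_n)$. Having no universal $\mathcal R$-matrix, they write down an intertwining operator on generating matrices and extend it to all degrees by the Yang--Baxter equation. They then compare two superalgebras through a linear map that is not multiplicative. We start from the constant matrix $S$ of \cite{AGG21}. It gives a family of trigonometric matrices $R_\kappa(x,y)$, and hence superalgebras $\sA(\kappa,\lambda)$ whose defining relation has $R_\kappa$ on one side and $R_\lambda$ on the other. The ratio $\lambda/\kappa$ encodes the central charge, much as in \cite{RS90,FIJKMY}.

The main difficulty is the PBW theorem at nonzero central charge. The usual proof of linear independence, as in \cite{Ol92,AGG21}, uses tensor powers of the natural module, and the central element acts trivially on these. We construct instead operators on $V^{\otimes N}$ that intertwine $R_\kappa$ with $R_0$ and respect the triangular shape of the generating matrix. They are prescribed in terms of $S$ on the coordinate hyperplanes, and are extended from there using the semisimplicity of the Hecke algebra. They identify all the $\sA(\kappa,\lambda)$ as filtered vector spaces, which reduces the problem to central charge zero.

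The matrix $R_1$ also gives a functor from modules over affine Hecke algebras to $\Uq(\hp)$-modules, in the manner of \cite{GRV94,CP96,KKK18}. Suppose that no two spectral parameters become mutually inverse at $q=1$. We prove in Theorem~\ref{thm:SW} that the functor is then exact, takes induction products to tensor products, and takes irreducible modules to irreducible modules or zero. We do not attempt to classify all finite-dimensional irreducible modules.

Section~\ref{sec:pre} recalls $\Uq(\p)$ and describes the Lie superbialgebra $\hp$. The intertwining operators are constructed in Section~\ref{sec:int}. We define $\Uq(\hp)$ in Section~\ref{sec:alg}, and prove the PBW theorem and compute the classical limit in Section~\ref{sec:PBW}. Section~\ref{sec:SW} treats the Schur--Weyl duality.

\section{Periplectic superalgebras and their affinizations}
\label{sec:pre}

Let $q$ be an indeterminate, $\kk=\CC(q)$ and $\xi=q-q^{-1}$. Let $\bA\subset\kk$ be the local ring of functions regular at $q=1$; its maximal ideal is generated by $\xi$. We use the same symbol for a complex vector space and for its extensions of scalars. Tensor products are taken with the usual sign rule, and superscripts indicate tensor factors.

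Let $V$ have the basis $v_i$, $i\in\{\pm1,\ldots,\pm n\}$, where $v_i$ has parity $p(i)=0$ for $i>0$ and $p(i)=1$ for $i<0$. The permutation operator on $V\otimes V$ is $P=\sum_{i,j}(-1)^{p(j)}E_{ij}\otimes E_{ji}$. The Lie superalgebra $\p\subset\gl$ consists of the fixed points of the involution
$$\iota(E_{ij})=-(-1)^{p(i)(p(j)+1)}E_{-j,-i},$$
which satisfies $\str(\iota(X)\iota(Y))=-\str(XY)$. Put $\mathsf E_{ij}=E_{ij}+\iota(E_{ij})$.

Let $\bb\subset\End(V)$ be the span of the $E_{ij}$ with $|i|<|j|$, and of $E_{ii}+E_{-i,-i}$ and $E_{i,-i}$ with $i>0$. It is a unital associative subalgebra, and the $(i,i)$ entry is an algebra homomorphism $\chi_i:\bb\to\kk$. We have $\gl=\p\oplus\bb$, and both summands are isotropic. Following \cite{AGG21}, set
\begin{equation}\label{eq:S}
\begin{aligned}
S={}&1+\sum_{i>0}\big((q-1)E_{ii}+(q^{-1}-1)E_{-i,-i}\big)\otimes(E_{ii}+E_{-i,-i})\\
&+\xi\sum_{i>0}E_{-i,i}\otimes E_{i,-i}+\xi\sum_{|j|<|i|}(-1)^{p(j)}\mathsf E_{ij}\otimes E_{ji}.
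\end{aligned}
\end{equation}
Then $S^{\pm1}\in\End(V)\otimes\bb$. We have $S\equiv1+\xi\mathsf s$ modulo $\xi^2$, where $\mathsf s\in\p\otimes\bb$ is the canonical element for the supertrace pairing.

\begin{definition}[\cite{AGG21}]
The quantum periplectic superalgebra $\Uq(\p)$ is generated by the coefficients of an even matrix $L\in\Uq(\p)\otimes\bb$ and the inverses of the $\chi_i(L)$, subject to $L^1L^2S^{12}=S^{12}L^2L^1$.
\end{definition}

Define operators on $V\otimes V$ by
$$\mt=PS,\qquad \mc(v_a\otimes v_b)=\delta_{a,-b}(-1)^{p(a)}\sum_jv_j\otimes v_{-j}.$$
Evaluation on basis vectors shows that
\begin{equation}\label{eq:Pc}
P\mc=\mc,\qquad \mc P=-\mc,\qquad(\iota\otimes1)(P)=\mc.
\end{equation}
We write $\mt_i$ and $\mc_i$ for these operators acting on the factors $i,i+1$ of $V^{\otimes N}$.

\begin{proposition}[{\cite[Sections~3 and~5]{AGG21}}]
The operators $\mt_i$ and $\mc_i$ commute with $\Uq(\p)$ and satisfy
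\begin{gather}
\mt-\mt^{-1}=\xi,\qquad \mc^2=0,\qquad \mt\mc=q\mc,\qquad \mc\mt=-q^{-1}\mc,\label{eq:B1}\\
\mt_1\mt_2\mt_1=\mt_2\mt_1\mt_2,\qquad \mc_1\mc_2\mc_1=-\mc_1,\qquad \mc_2\mc_1\mc_2=-\mc_2,\label{eq:B2}\\
\mt_1\mt_2\mc_1=-\mc_2\mc_1=\mc_2\mt_1\mt_2.\label{eq:B3}
\end{gather}
\end{proposition}

These are relations of the periplectic $q$-Brauer algebra. In \eqref{eq:B3} we have rewritten its last two defining relations using $\mt-\xi=\mt^{-1}$.
\medskip

Now consider the affine Lie superalgebra $\mathfrak d=\gl((z))\oplus\CC K\oplus\CC d$. Here $d$ acts as $z\partial_z$, the element $K$ is central, and the cocycle is
$$\omega(X,Y)=\Res\str\big((\partial_zX)Y\big)\,dz.$$
The invariant form is given by $(X,Y)=\Res\str(XY)\,dz/z$ and $(K,d)=1$. Put
$$\hp=\Lp\oplus\CC K,\qquad \cI=\bb\oplus z\End(V)[[z]].$$
Then $\hp$ and $\cI\oplus\CC d$ are complementary isotropic subalgebras of $\mathfrak d$. This Manin triple makes $\hp$ a Lie superbialgebra. The central extension is nontrivial: the scalar matrix $z-z^{-1}$ is central in $\Lp$, and its $\omega$-pairing with $E_{11}z+\iota(E_{11})z^{-1}$ is $2$.

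Note that $\cI$ is also an associative algebra. Let $\{b_a(z)\}$ be its topological basis consisting of the above basis of $\bb$ and the $E_{ij}z^m$ with $m\geqslant1$. Define $X_a(z)$ by
\begin{equation}\label{eq:r}
\mathsf r(z,u):=\mathsf s+\sum_{m\geqslant1}(z^{-m}P+z^m\mc)u^m=\sum_aX_a(z)\otimes b_a(u).
\end{equation}

\begin{lemma}\label{lem:classical}
The $X_a$ form the basis of $\Lp$ dual to $\{b_a\}$. Moreover,
\begin{equation}\label{eq:omega}
\Res\str_0\big(\partial_z\mathsf r^{01}(z,x)\,\mathsf r^{02}(z,y)\big)\,dz=-2\sum_{m\geqslant1}m(xy)^m\mc^{12}.
\end{equation}
\end{lemma}
\begin{proof}
The $X_a$ that come from $\mathsf s$ form the basis of $\p$ dual to that of $\bb$. By \eqref{eq:Pc}, the remaining ones are $(-1)^{p(j)}\big(E_{ij}z^{-m}+\iota(E_{ij})z^m\big)$. This proves the first assertion. The left side of \eqref{eq:omega} is
$$\sum_{m\geqslant1}m(xy)^m\str_0\big(\mc^{01}P^{02}-P^{01}\mc^{02}\big)=\sum_{m\geqslant1}m(xy)^m\big(\mc^{21}-\mc^{12}\big),$$
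and $\mc^{21}=-\mc^{12}$ by \eqref{eq:Pc}.
\end{proof}

In a tensor square, one prime and two primes will indicate the first and second factor. With $X(u)=\sum_aX_a\otimes b_a(u)$, the cobracket of $\hp$, which is dual to the bracket of $\cI\oplus\CC d$, is
\begin{equation}\label{eq:cobracket}
\delta(K)=0,\qquad \delta(X(u))=[X'(u),X''(u)]+K'u\partial_uX''(u)-K''u\partial_uX'(u).
\end{equation}

\section{Intertwining operators}
\label{sec:int}

For a parameter $\kappa$, we set
\begin{equation}\label{eq:R}
R_\kappa(x,y)=S+\frac{\xi y}{x-y}P+\frac{\xi\kappa xy}{1-\kappa xy}\mc,
\end{equation}
so that
$$\cR_\kappa(x,y):=PR_\kappa(x,y)=\mt+\frac{\xi y}{x-y}+\frac{\xi\kappa xy}{1-\kappa xy}\mc.$$
It is clear that
\begin{equation}\label{eq:boundary}
\cR_\kappa(x,0)=\mt,\qquad \cR_\kappa(0,y)=\mt^{-1},\qquad R_\kappa(\zeta x,\zeta y)=R_{\kappa\zeta^2}(x,y).
\end{equation}

\begin{theorem}\label{thm:YBE}
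The matrix $R_\kappa(x,y)$ satisfies the Yang--Baxter equation, and
\begin{equation}\label{eq:unitary}
\cR_\kappa(y,x)\cR_\kappa(x,y)=1-\frac{\xi^2xy}{(x-y)^2}.
\end{equation}
\end{theorem}
\begin{proof}
Put
$$a=\frac{\xi y}{x-y},\qquad b=\frac{\xi z}{x-z},\qquad d=\frac{\xi z}{y-z}.$$
Let $\alpha,\beta,\gamma$ be the coefficients of $\mc$ in \eqref{eq:R} at $(x,y)$, $(x,z)$, $(y,z)$, respectively. By \eqref{eq:B1}, the left side of \eqref{eq:unitary} is
$$(\mt-\xi-a+\alpha\mc)(\mt+a+\alpha\mc)=1-a(a+\xi),$$
as required.

The Yang--Baxter equation is equivalent to the vanishing of
\begin{align*}
Y={}&(\mt_2+a+\alpha\mc_2)(\mt_1+b+\beta\mc_1)(\mt_2+d+\gamma\mc_2)\\
&-(\mt_1+d+\gamma\mc_1)(\mt_2+b+\beta\mc_2)(\mt_1+a+\alpha\mc_1).
\end{align*}
Multiply \eqref{eq:B3} by $\mc_2$ on the right or by $\mc_1$ on the left, and use \eqref{eq:B2}. This gives
$$\mt_2^{-1}\mt_1^{-1}\mc_2=\mc_1\mc_2=\mc_1\mt_2^{-1}\mt_1^{-1}.$$
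Together with \eqref{eq:B1}--\eqref{eq:B3}, it yields
\begin{align*}
\mt_2\mt_1\mc_2&=\mc_1\mc_2+\xi\mt_1\mc_2+\xi q^{-1}\mc_2,&
\mc_1\mt_2\mt_1&=\mc_1\mc_2+\xi\mc_1\mt_2-\xi q\mc_1,\\
\mc_2\mc_1\mt_2&=\xi\mc_2\mc_1-\mc_2\mt_1,&
\mt_1\mc_2\mc_1&=\xi\mc_2\mc_1-\mt_2\mc_1,\\
\mt_2\mc_1\mc_2&=\mt_1\mc_2-\xi\mc_2,&
\mc_1\mc_2\mt_1&=\mc_1\mt_2-\xi\mc_1,\\
\mc_2\mt_1\mc_2&=q^{-1}\mc_2,&
\mc_1\mt_2\mc_1&=-q\mc_1.
\end{align*}
Set $A=\mt_2\mc_1-\mc_2\mt_1$ and $B=\mt_1\mc_2-\mc_1\mt_2$. By \eqref{eq:B3} we have $\mt_2\mc_1\mt_2^{-1}=\mt_1^{-1}\mc_2\mt_1$, that is, $\mt_2\mc_1\mt_2-\mt_1\mc_2\mt_1=\xi A$. Hence the coefficients of $Y$, as a polynomial in $\alpha,\beta,\gamma$, are as follows:
$$
\begin{array}{c|l}
1&\big(b(\xi+a+d)-ad\big)(\mt_2-\mt_1)\\[2pt]
\alpha&-dA-b(d+q)\mc_1+b(d-q^{-1})\mc_2\\[2pt]
\beta&(d+\xi)A-aB+ad(\mc_1-\mc_2)\\[2pt]
\gamma&(a+\xi)B+\big(\xi q-b(a-q^{-1})\big)\mc_1+\big(\xi q^{-1}+b(a+q)\big)\mc_2\\[2pt]
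\alpha\beta&A\\[2pt]
\beta\gamma&B+\xi(\mc_1-\mc_2)\\[2pt]
\alpha\gamma&q\mc_1+q^{-1}\mc_2\\[2pt]
\alpha\beta\gamma&\mc_1-\mc_2
\end{array}
$$
Collecting terms, we obtain
$$Y=e_0(\mt_2-\mt_1)+e_1A+e_2B+e_3(q\mc_1+q^{-1}\mc_2)+e_4(\mc_1-\mc_2),$$
where
\begin{align*}
e_0&=b(\xi+a+d)-ad,& e_1&=\alpha\beta+\beta(d+\xi)-\alpha d,\\
e_2&=\beta\gamma+\gamma(a+\xi)-\beta a,& e_3&=\alpha\gamma+\gamma(b+\xi)-\alpha b,
\end{align*}
and
$$e_4=\beta\gamma(\alpha+\xi)+\beta ad-\alpha bd-\gamma b(a+\xi)=\gamma(e_1-e_0)+d(e_3-e_2).$$
We have $e_0=0$, since $\xi+a+d=\xi y(x-z)/\big((x-y)(y-z)\big)$. This settles the case $\kappa=0$. Otherwise $\xi/\alpha=(\kappa xy)^{-1}-1$, and similarly for $\beta$ and $\gamma$. Thus
\begin{align*}
\frac{e_1}{\alpha\beta}&=1+\frac{((\kappa x)^{-1}-y)-((\kappa x)^{-1}-z)}{y-z}=0,\\
\frac{e_2}{\beta\gamma}&=1+\frac{((\kappa z)^{-1}-x)-((\kappa z)^{-1}-y)}{x-y}=0,\\
\frac{e_3}{\alpha\gamma}&=1+\frac{((\kappa y)^{-1}-x)-((\kappa y)^{-1}-z)}{x-z}=0.
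\end{align*}
Therefore $Y=0$.
\end{proof}

\begin{remark}
For $\kappa=0$, formula \eqref{eq:R} is Jimbo's solution attached to a Hecke operator \cite{Ji86}. If $q=e^{h/2}$, $x=e^{hu}$ and $y=e^{hv}$, then $R_1(x,y)$ tends to $1+P/(u-v)-\mc/(u+v)$ as $h\to0$. Up to conventions, this is Nazarov's rational $R$-matrix of type $P$ \cite{Na92,Na24}.
\end{remark}

Let $H_N$ be the Hecke algebra of $\mathfrak S_N$ over $\kk$, with generators $T_i$ satisfying $T_i-T_i^{-1}=\xi$. It is semisimple. Let $s_i$ interchange the variables $x_i$ and $x_{i+1}$; it never acts on tensor factors. The affine Hecke algebra $\widehat H_N=\kk[x_1^{\pm1},\ldots,x_N^{\pm1}]\otimes H_N$ has the cross relations
\begin{equation}\label{eq:Bernstein}
T_ig=s_i(g)T_i+\xi x_i\frac{s_i(g)-g}{x_{i+1}-x_i}.
\end{equation}
Write $\cR_{\kappa,i}$ for $\cR_\kappa(x_i,x_{i+1})$ acting on the factors $i,i+1$ of $V^{\otimes N}$.

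\begin{lemma}\label{lem:Hecke}
Let $\kappa\in\kk$. On vectors in $V^{\otimes N}$ with coefficients in the fraction field of $\kk[[x_1,\ldots,x_N]]$, the operators
\begin{equation}\label{eq:T}
T_if=\Big(\mt_i+\frac{\xi\kappa x_ix_{i+1}}{1-\kappa x_ix_{i+1}}\mc_i\Big)s_i(f)+\xi x_i\frac{s_i(f)-f}{x_{i+1}-x_i}
\end{equation}
and multiplication by the $x_j$ define an action of $\widehat H_N$.
\end{lemma}
\begin{proof}
We recall a standard presentation \cite[Section~5]{Lu89}. After inverting the nonzero symmetric polynomials, $\widehat H_N$ is generated by the rational functions $g$ and the elements $\varphi_i=T_i+\xi x_i/(x_{i+1}-x_i)$. The defining relations are the braid relations for the $\varphi_i$ and
$$\varphi_ig=s_i(g)\varphi_i,\qquad \varphi_i^2=1-\frac{\xi^2x_ix_{i+1}}{(x_i-x_{i+1})^2}.$$
By Theorem~\ref{thm:YBE}, they hold for $\varphi_i=s_i\circ\cR_{\kappa,i}$. The corresponding operator $T_i$ is \eqref{eq:T}.
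\end{proof}

Let $\cI_N\subset\End(V)^{\otimes N}[[x_1,\ldots,x_N]]$ be the completed $N$th tensor power of the algebra $\cI$. Thus $G\in\cI_N$ if and only if, for every $j$, the $j$th tensor factor of $G|_{x_j=0}$ lies in $\bb$.

\begin{proposition}\label{prop:G}
For every $\kappa\in\kk$ and $N\geqslant0$, there is an even element $G_N\in\cI_N$ with constant term $1$ such that
\begin{equation}\label{eq:G}
\cR_{\kappa,i}\,G_N=s_i(G_N)\,\cR_{0,i},\qquad1\leqslant i<N.
\end{equation}
\end{proposition}
\begin{proof}
Put $w_j=\mt_j\mt_{j+1}\cdots\mt_{N-1}$ for $1\leqslant j\leqslant N$, with $w_N=1$. By \eqref{eq:B2} and \eqref{eq:B3},
\begin{equation}\label{eq:slide}
\mt_iw_j=w_j\mt_{i-1},\qquad \mc_iw_j=w_j\mc_{i-1},\qquad j<i<N.
\end{equation}
Starting from $G_0=G_1=1$, we construct even series $G_N$ inductively so that \eqref{eq:G} holds and
\begin{equation}\label{eq:face}
G_N|_{x_j=0}=G^{(j)}:=w_j\,G_{N-1}(x_1,\ldots,\widehat{x_j},\ldots,x_N)\,w_j^{-1},\qquad1\leqslant j\leqslant N.
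\end{equation}
Here $G_{N-1}$ acts on the first $N-1$ factors.

\textbf{Step 1.} We glue the $G^{(j)}$. Let $j<k$ and $w'_j=\mt_j\cdots\mt_{N-2}$. By induction, the restrictions of $G^{(j)}$ and $G^{(k)}$ to $x_j=x_k=0$ are the conjugates of $G_{N-2}$ by $w_jw'_{k-1}$ and by $w_kw'_j$, respectively. By \eqref{eq:slide},
$$w_jw'_{k-1}=w_kw_j=w_kw'_j\mt_{N-1}.$$
Since $\mt_{N-1}$ commutes with $G_{N-2}$, the two restrictions agree. Hence there is a series $\bar G$, unique modulo $e=x_1\cdots x_N$, which restricts to $G^{(j)}$ for all $j$.

\textbf{Step 2.} We show that $\bar G$ satisfies \eqref{eq:G}, multiplied by $x_i-x_{i+1}$, modulo $e$. This may be checked on each hyperplane $x_j=0$. For $j=i$ or $j=i+1$, it follows from \eqref{eq:boundary} and $w_i=\mt_iw_{i+1}$. For $j>i+1$, both $\mt_i$ and $\mc_i$ commute with $w_j$, and we apply the induction hypothesis. For $j<i$, we apply \eqref{eq:slide} and then the induction hypothesis with the index $i-1$.

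\textbf{Step 3.} We lift $\bar G$. Let $W_\kappa=V^{\otimes N}[[x_1,\ldots,x_N]]$. The operators \eqref{eq:T} preserve $W_\kappa$ and $eW_\kappa$. Since $x_i-x_{i+1}$ is not a zero divisor modulo $e$, Step~2 says that
$$\bar G:W_0/eW_0\longrightarrow W_\kappa/eW_\kappa$$
is a homomorphism of $H_N$-modules. By \eqref{eq:T}, the constant vectors form an $H_N$-submodule $V^{\otimes N}\subset W_0$. As $H_N$ is semisimple, the restriction of $\bar G$ to this submodule lifts to an even $H_N$-linear map $V^{\otimes N}\to W_\kappa$.

Let $G_N:W_0\to W_\kappa$ be its $\kk[[x_1,\ldots,x_N]]$-linear extension. Relation \eqref{eq:Bernstein} holds in both modules for all power series $g$, so $G_N$ commutes with the $T_i$. It therefore commutes with the $\varphi_i$, which is \eqref{eq:G}. It satisfies \eqref{eq:face} by construction.

Finally, \eqref{eq:face} shows that the constant term of $G_N$ is $1$. We have $w_j=\Pi_jS^{jN}S^{j+1,N}\cdots S^{N-1,N}$, where $\Pi_j$ is the cyclic permutation moving the last factor to the $j$th place. Since $S^{\pm1}\in\End(V)\otimes\bb$ and $\bb$ is an algebra, the $j$th factor of $G^{(j)}$ lies in $\bb$. Thus $G_N\in\cI_N$.
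\end{proof}

\section{The quantum affine superalgebra}
\label{sec:alg}

For each basis element $b_a$ of $\cI$, take a generator $\ell_a$ of the same parity, and form the generating matrix
$$L(u)=\sum_a\ell_a\otimes b_a(u).$$
The \emph{degree} of $\ell_a$ is the power of $u$ in $b_a(u)$. A word in the generators has a length and a degree. The generator corresponding to $E_{ii}+E_{-i,-i}$ is denoted by $k_i=\chi_i(L(0))$. Fix any total order on the generators. An \emph{ordered monomial} is a weakly increasing word in which no odd generator is repeated.

Let $\bB$ be a commutative $\bA$-algebra and $\kappa,\lambda\in\bB$. Put
\begin{equation}\label{eq:rel}
\mathcal F_{\kappa,\lambda}(L)=L^1(x)L^2(y)R_\lambda(x,y)-R_\kappa(x,y)L^2(y)L^1(x).
\end{equation}
This is a power series in $x$ and $y$, because the terms with $P$ add up to
$$\xi y\,\frac{L^1(x)L^2(y)-L^1(y)L^2(x)}{x-y}\,P.$$
Let $\sA_{\bB}(\kappa,\lambda)$ be the $\bB$-superalgebra generated by the $\ell_a$ subject to $\mathcal F_{\kappa,\lambda}(L)=0$. It is graded by length. We omit the subscript when $\bB=\kk$.

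Setting $y=0$ in \eqref{eq:rel} and applying $\chi_i$ to the second factor gives $L(x)k_iD_i=D_ik_iL(x)$, where $D_i=q^{\mathsf E_{ii}}$. Hence
\begin{equation}\label{eq:normal}
k_i\ell_a=q^{m_{ia}}\ell_ak_i\quad\text{for some }m_{ia}\in\mathbb Z,\qquad k_ik_j=k_jk_i.
\end{equation}

\begin{definition}
The \emph{quantum affine periplectic superalgebra} $\Uq(\hp)$ is the $\kk$-superalgebra generated by the $\ell_a$, the inverses $k_i^{-1}$, and an even central invertible element $C$, subject to
\begin{equation}\label{eq:RLL}
L^1(x)L^2(y)R_{C^2}(x,y)=R_{C^{-2}}(x,y)L^2(y)L^1(x).
\end{equation}
The \emph{quantum loop superalgebra} is $\Uq(\Lp)=\Uq(\hp)/(C-1)$.
\end{definition}

\begin{proposition}
The superalgebra $\Uq(\hp)$ is a Hopf superalgebra in which $C$ is group-like and
\begin{equation}\label{eq:Hopf}
\Delta(L(u))=L'(u/C'')L''(uC'),\qquad \varepsilon(L(u))=1,\qquad \mathcal S(L(u))=L(u)^{-1}.
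\end{equation}
\end{proposition}
\begin{proof}
The matrix $L(u)$ is invertible, since $L(0)$ is triangular with invertible diagonal entries. All three right sides in \eqref{eq:Hopf} have their matrix factor in $\cI$, and they send $k_i$ to invertible elements.

Suppose that $\mathcal F_{\kappa,\mu}(M)=0$ and $\mathcal F_{\mu,\lambda}(N)=0$, and that the coefficients of $M$ and $N$ supercommute. Omitting the variables, we have
$$M^1N^1M^2N^2R_\lambda=M^1M^2R_\mu N^2N^1=R_\kappa M^2N^2M^1N^1.$$
By \eqref{eq:boundary}, this applies to $M=L'(u/C'')$ and $N=L''(uC')$, with
$$\kappa=(C'C'')^{-2},\qquad \mu=(C'/C'')^2,\qquad \lambda=(C'C'')^2.$$
So $\Delta$ is well defined. Both iterated coproducts send $L(u)$ to
$$L'\big(u/(C''C''')\big)\,L''(uC'/C''')\,L'''(uC'C''),$$
and the counit axioms are clear.

Relation \eqref{eq:RLL} implies
$$L^2(y)^{-1}L^1(x)^{-1}R_{C^{-2}}(x,y)=R_{C^2}(x,y)L^1(x)^{-1}L^2(y)^{-1}.$$
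Thus $\mathcal S$, with $\mathcal S(C)=C^{-1}$, is a well-defined antihomomorphism. On generators, the antipode axioms read $L(u/C)^{-1}L(u/C)=1=L(uC)L(uC)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:span}
In $\sA_{\bB}(\kappa,\lambda)$, every word of length $N$ and degree $m$ is a $\bB$-linear combination of ordered monomials of length $N$ and degree at most $m$.
\end{lemma}
\begin{proof}
The superalgebra $\sA_{\bA}(0,0)$ is graded by length and degree, with finitely generated components. At $q=1$, its relations say that the generators supercommute. By Nakayama's lemma, each component is spanned by the ordered monomials in it.

The coefficients of $x^ry^s$ in $\mathcal F_{0,0}(L)$ have degree $r+s$. Those in $\mathcal F_{\kappa,\lambda}(L)$ differ from them by words of length two and of smaller degree. The general case follows by induction on $m$.
\end{proof}

Expanding in powers of $u$ gives
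$$R_1(z,u)=S+\xi\sum_{m\geqslant1}(z^{-m}P+z^m\mc)u^m,$$
whose second factor lies in $\cI$. By Theorem~\ref{thm:YBE} and \eqref{eq:Hopf}, there are homomorphisms
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho_N:\Uq(\Lp)&\longrightarrow\End(V)^{\otimes N}[x_1^{\pm1},\ldots,x_N^{\pm1}],\\
L^0(u)&\longmapsto R_1^{10}(x_1,u)\cdots R_1^{N0}(x_N,u).
\end{aligned}
\end{equation}
Define elements $\tau_a$ by
\begin{equation}\label{eq:tau}
L(u)=1+\xi\tau(u),\qquad \tau(u)=\sum_a\tau_a\otimes b_a(u).
\end{equation}
By \eqref{eq:r}, the matrix $\rho_N(\tau_a)$ has coefficients in $\bA$, and its value at $q=1$ is $\bar\rho_N(X_a)$, where
$$\bar\rho_N(X)=X^1(x_1)+\cdots+X^N(x_N),\qquad X\in\Lp.$$

\begin{lemma}\label{lem:zero}
The ordered monomials are linearly independent in $\sA(1,1)$.
\end{lemma}
\begin{proof}
We follow \cite{Ol92,AGG21}. Let $J\subset\mathrm U(\Lp)$ be the intersection of the kernels of the $\bar\rho_N$, $N\geqslant0$. It is a coideal, since $\bar\rho_{M+N}=(\bar\rho_M\otimes\bar\rho_N)\circ\Delta$. A nonzero element of $J$ of least PBW degree would be primitive, and so would lie in $\Lp$. As $\bar\rho_1$ is injective on $\Lp$, we get $J=0$.

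The ordered monomials in the $\ell_a$ and in the $\tau_a$ are related by an invertible triangular substitution, so it suffices to treat the latter. A nontrivial relation among them can be rescaled to have coefficients in $\bA$ that do not all vanish at $q=1$. Apply $\rho_N$ and set $q=1$. By Lemma~\ref{lem:classical} and the PBW theorem for $\Lp$, we obtain a nonzero element of $J$, which is a contradiction.
\end{proof}

\section{The PBW theorem and the classical limit}
\label{sec:PBW}

We now pass to arbitrary central charge by means of Proposition~\ref{prop:G}. Let $\sA(\kappa,\lambda)_{N,m}$ be the span of the words of length $N$ and degree at most $m$.

\begin{proposition}\label{prop:theta}
For all $\kappa,\lambda\in\kk$, there is a linear isomorphism $\sA(\kappa,\lambda)\to\sA(0,0)$ that maps $\sA(\kappa,\lambda)_{N,m}$ onto $\sA(0,0)_{N,m}$ for all $N$ and $m$.
\end{proposition}
\begin{proof}
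Let $\mathsf F_N$ be the component of length $N$ in the free superalgebra on the $\ell_a$, and put
$$\mathbf L=L^N(x_N)\cdots L^2(x_2)L^1(x_1).$$
The coefficients of $\mathbf L$ in the product basis of $\cI_N$ are, up to sign, the words of length $N$. Multiplying \eqref{eq:rel} by $P$ on the left, we see that the relations of $\sA(\kappa,\lambda)$ in $\mathsf F_N$ are spanned by the coefficients of
$$\mathcal E_i(\kappa,\lambda)=\cR_{\kappa,i}\,\mathbf L-s_i(\mathbf L)\,\cR_{\lambda,i},\qquad1\leqslant i<N.$$

Let $G$ and $G'$ be the elements given by Proposition~\ref{prop:G} for $\kappa$ and $\lambda$, respectively. They are invertible in $\cI_N$. Hence the formula
$$\theta(\mathbf L)=G\,\mathbf L\,G'^{-1}$$
defines an even linear map $\theta:\mathsf F_N\to\mathsf F_N$. Since $G$ and $G'$ have constant term $1$, it sends each word to itself plus words of smaller degree. So $\theta$ restricts to an automorphism of the span of the words of degree at most $m$. By \eqref{eq:G},
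$$\theta\big(\mathcal E_i(\kappa,\lambda)\big)=s_i(G)\,\mathcal E_i(0,0)\,G'^{-1}.$$
The coefficients of the right side span the same space as those of $\mathcal E_i(0,0)$. Thus $\theta$ maps the relations of $\sA(\kappa,\lambda)$ onto those of $\sA(0,0)$, and induces the required isomorphism.
\end{proof}

\begin{remark}
The map $\theta$ need not be multiplicative. It plays the part of the linear map $\tilde\Delta$ in \cite{CW22}. Families of algebras with two different structure matrices also occur in the theory of cogroupoids \cite{Bi14}.
\end{remark}

\begin{theorem}[PBW theorem for $\Uq(\hp)$]\label{thm:PBW}
The elements
$$C^rk_1^{r_1}\cdots k_n^{r_n}\,M,\qquad r,r_1,\ldots,r_n\in\mathbb Z,$$
where $M$ is an ordered monomial in the generators other than the $k_i$, form a $\kk$-basis of $\Uq(\hp)$. The assignment $L\mapsto L(0)$ embeds $\Uq(\p)$ into $\Uq(\hp)$ as a Hopf sub-superalgebra.
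\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:span} and~\ref{lem:zero}, the dimension of $\sA(1,1)_{N,m}$ is the number of ordered monomials of length $N$ and degree at most $m$. By Proposition~\ref{prop:theta}, the same holds for $\sA(\kappa,\lambda)_{N,m}$ for all $\kappa,\lambda\in\kk$. Since the ordered monomials span, they form a basis of $\sA(\kappa,\lambda)$.

Take $\bB=\kk[C^{\pm1}]$. The ordered monomials span $\sA_{\bB}(C^{-2},C^2)$ by Lemma~\ref{lem:span}. They are independent after every specialization of $C$ in $\kk^\times$, so they form a $\bB$-basis. By \eqref{eq:normal}, the $k_i$ are then normal elements that are not zero divisors. The superalgebra $\Uq(\hp)$ is the localization at these elements, which gives the asserted basis.

The constant term of \eqref{eq:rel} is the defining relation of $\Uq(\p)$. Hence $L\mapsto L(0)$ is a homomorphism of Hopf superalgebras. By \eqref{eq:normal} and the proof of Lemma~\ref{lem:span} in degree zero, $\Uq(\p)$ is spanned by the elements $k_1^{r_1}\cdots k_n^{r_n}M$ with $M$ of degree zero. Their images are linearly independent.
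\end{proof}

Define $\mathsf K\in\Uq(\hp)$ by $C=1+\xi\mathsf K/2$. Let $\mathrm U_{\bA}$ be the $\bA$-subalgebra generated by the $\tau_a$, $\mathsf K$, $C^{-1}$ and the $k_i^{-1}$. By \eqref{eq:Hopf} and \eqref{eq:tau}, it is a Hopf superalgebra over $\bA$.

\begin{theorem}[Classical limit]\label{thm:limit}
The assignment $X_a\mapsto\tau_a$, $K\mapsto\mathsf K$ defines an isomorphism of Hopf superalgebras
$$\mathrm U(\hp)\longrightarrow\mathrm U_{\bA}/(q-1)\mathrm U_{\bA}.$$
Under this isomorphism, $(\Delta-\Delta^{\mathrm{op}})/\xi$ reduces to the cobracket \eqref{eq:cobracket}. Thus $\Uq(\hp)$ is a quantization of the Lie superbialgebra $\hp$.
\end{theorem}
\begin{proof}
Put $\kappa=C^{-2}$, $\lambda=C^2$ and $r_\kappa=(R_\kappa-1)/\xi$. Write $\tau^1=\tau^1(x)$ and $\tau^2=\tau^2(y)$. Substituting \eqref{eq:tau} into \eqref{eq:RLL} and dividing by $\xi^2$ gives
\begin{equation}\label{eq:taurel}
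\mathcal F_{\kappa,\lambda}(\tau)=r_\kappa(\tau^1+\tau^2)-(\tau^1+\tau^2)r_\lambda+\sum_{m\geqslant1}\frac{C^{-2m}-C^{2m}}{\xi}(xy)^m\mc.
\end{equation}
The coefficients of the right side have length at most one in the $\tau_a$ and are defined over $\bB=\bA[\mathsf K,C^{-1}]$. Note that $\bB/(q-1)\bB=\CC[\mathsf K]$.

Let $\mathrm U_{\bA}^+$ be the $\bB$-subalgebra generated by the $\tau_a$. By \eqref{eq:taurel}, Lemma~\ref{lem:span} and induction on the length, it is spanned over $\bB$ by the ordered monomials in the $\tau_a$. These are independent over $\bB$ by Theorem~\ref{thm:PBW}. The $k_i$ are normal in $\mathrm U_{\bA}^+$ and congruent to $1$ modulo $q-1$, and $\mathrm U_{\bA}$ is the localization at them. It follows that
$$\mathrm U_{\bA}/(q-1)\mathrm U_{\bA}=\mathrm U_{\bA}^+/(q-1)\mathrm U_{\bA}^+$$
is a free $\CC[\mathsf K]$-module on the ordered monomials in the $\tau_a$.

At $q=1$, relation \eqref{eq:taurel} becomes
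\begin{equation}\label{eq:limitrel}
[\tau^1(x),\tau^2(y)]=[\mathsf r(x,y),\tau^1(x)+\tau^2(y)]-2\mathsf K\sum_{m\geqslant1}m(xy)^m\mc.
\end{equation}
It expresses each supercommutator $[\tau_a,\tau_b]$ as a linear combination of the $\tau$'s and $\mathsf K$. Applying $\rho_1$, which sends $\mathsf K$ to $0$, we see that the coefficients of the $\tau$'s are the structure constants of $\Lp$. By \eqref{eq:omega}, the coefficient of $\mathsf K$ is $\omega(X_a,X_b)$. So the stated homomorphism exists. It takes a PBW basis to a basis, and is therefore bijective.

Finally, modulo $\xi^2$ we have
$$\Delta(\tau)\equiv\tau'+\tau''+\xi\Big(\tau'\tau''+\tfrac12\mathsf K'u\partial_u\tau''-\tfrac12\mathsf K''u\partial_u\tau'\Big),$$
and $\Delta(\mathsf K)=\mathsf K'+\mathsf K''+\xi\mathsf K'\mathsf K''/2$. Hence the generators are primitive at $q=1$, and antisymmetrizing gives \eqref{eq:cobracket}.
\end{proof}

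\section{Schur--Weyl duality}
\label{sec:SW}

Put $D_N=\prod_{i<j}(1-x_ix_j)$ and
$$\mathbb W_N=V^{\otimes N}\otimes\kk[x_1^{\pm1},\ldots,x_N^{\pm1},D_N^{-1}].$$
The algebra $\widehat H_N$ acts on $\mathbb W_N$ by Lemma~\ref{lem:Hecke} with $\kappa=1$, and $\Uq(\Lp)$ acts by \eqref{eq:rho}. By the Yang--Baxter equation, the image of $\rho_N$ commutes with each $\varphi_i=s_i\circ\cR_{1,i}$. So the two actions commute, and every right $\widehat H_N$-module $M$, regarded as purely even, gives a $\Uq(\Lp)$-module
$$F(M)=M\otimes_{\widehat H_N}\mathbb W_N.$$

Fix a set $\Sigma\subset\CC^\times$ such that $ab\neq1$ for all $a,b\in\Sigma$, for example the punctured open unit disc. Let $\mathcal C_N$ be the category of finite-dimensional right $\widehat H_N$-modules on which all eigenvalues of the $x_i$ lie in $\bA$ and take values in $\Sigma$ at $q=1$.

For $M\in\mathcal C_N$, let $Z$ be the ring of symmetric Laurent polynomials over $\bA$, and let $I\subset Z$ be the annihilator of $M$. Set
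$$\bar H=\widehat H_N/I\widehat H_N,\qquad \bar W=\mathbb W_N/I\mathbb W_N.$$
Then $F(M)=M\otimes_{\bar H}\bar W$. We let $H_N$ act on $V^{\otimes N}$ by $T_i\mapsto\mt_i$.

\begin{proposition}\label{prop:SW}
There is an isomorphism $\bar W\cong\bar H\otimes_{H_N}V^{\otimes N}$ that commutes with $\bar H$ and $\Uq(\p)$. The homomorphism $\Uq(\Lp)\to\End_{\bar H}(\bar W)$ is surjective.
\end{proposition}
\begin{proof}
The ring $Z/I\subset\End(M)$ is torsion free over $\bA$ and is generated by finitely many integral elements. Hence it is free of finite rank. The same is true of
$$\mathsf P=\bA[x_1^{\pm1},\ldots,x_N^{\pm1}]/(I),$$
since the Laurent polynomials are free over $Z$. The ideal $I$ contains a product of kernels of evaluations at joint eigenvalues of the $x_i$ on $M$. So every point of the spectrum of $\mathsf P_1=\mathsf P/(q-1)\mathsf P$ has all its coordinates in $\Sigma$. In particular, $D_N$ is invertible in $\mathsf P$.

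Consequently $\bar W_{\bA}=V^{\otimes N}\otimes\mathsf P$ is a lattice in $\bar W$, stable under the $T_i$, $x_i$ and $\tau_a$. Likewise $\bar H_{\bA}=\mathsf P\otimes H_{N,\bA}$ is a lattice in $\bar H$, where $H_{N,\bA}$ is the Hecke algebra over $\bA$. At $q=1$, the $T_i$ act on $\bar W_{\bA}$ by permuting tensor factors and variables simultaneously.

The element $\zeta=\sum_wT_wT_{w^{-1}}$ is central in $H_{N,\bA}$. It is invertible because it reduces to $N!$. Define
$$\jmath:V^{\otimes N}\longrightarrow\bar W_{\bA},\qquad \jmath(v)=\sum_{w\in\mathfrak S_N}T_w\big((T_{w^{-1}}\zeta^{-1}v)\otimes1\big).$$
Since $\{T_w\}$ and $\{T_{w^{-1}}\}$ are dual bases for the standard symmetrizing form, $\jmath$ is $H_{N,\bA}$-linear. It commutes with $\Uq(\p)$, which acts by constant matrices, and it reduces to $v\mapsto v\otimes1$ at $q=1$. The induced map $\bar H_{\bA}\otimes_{H_{N,\bA}}V^{\otimes N}\to\bar W_{\bA}$ is thus a map of free $\bA$-modules of finite rank that is bijective at $q=1$. This proves the first assertion.

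At $q=1$, the centralizer of $\bar H_{\bA}$ is
$$E_1=\big(\End(V)^{\otimes N}\otimes\mathsf P_1\big)^{\mathfrak S_N}.$$
Choose a polynomial $f$ with roots in $\Sigma$ such that $f(x_i)=0$ in $\mathsf P_1$ for all $i$, and put $B=\End(V)\otimes\CC[z]/(f)$. Then $E_1$ is a quotient of $(B^{\otimes N})^{\mathfrak S_N}$. By the classical lemma on symmetric tensors in characteristic zero, the latter algebra is generated by the elements $Y^1+\cdots+Y^N$ with $Y\in B$.

By the choice of $\Sigma$, the Laurent polynomials $f(z)$ and $f(z^{-1})$ are coprime. So we may prescribe a Laurent polynomial $g$ modulo $f(z)$ while requiring that $g(z^{-1})\equiv0$ modulo $f(z)$. The elements $Yg(z)+\iota(Y)g(z^{-1})$ then show that $\Lp\to B$ is surjective. Hence the $\tau_a$ generate $E_1$ at $q=1$.

The dimension of the span of given matrices cannot increase under specialization, and that of a centralizer cannot decrease. If $E$ is the image of $\Uq(\Lp)$ in $\End_{\bar H}(\bar W)$, we conclude that
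$$\dim_\kk E\geqslant\dim_\CC E_1\geqslant\dim_\kk\End_{\bar H}(\bar W).$$
This proves the second assertion.
\end{proof}

We write $M\circ M'$ for the induction product of modules over affine Hecke algebras, and $\mathsf S^\nu$ for the Specht module of $H_N$ attached to a partition $\nu$.

\begin{theorem}[Schur--Weyl duality for $\Uq(\hp)$]\label{thm:SW}
Let $M\in\mathcal C_N$.
\begin{enumerate}
\item The functor $F$ is exact on $\mathcal C_N$, and $F(M)\cong M\otimes_{H_N}V^{\otimes N}$ as a $\Uq(\p)$-module.
\item For $M'\in\mathcal C_{N'}$, we have $F(M\circ M')\cong F(M)\otimes F(M')$.
\item We have $F(M)\neq0$ if and only if $M|_{H_N}$ contains some $\mathsf S^\nu$ with $\nu_{n+1}\leqslant n$. The irreducible modules with this property are taken to pairwise non-isomorphic irreducible $\Uq(\hp)$-modules.
\item If $N<(n+1)^2$, then $F$ is fully faithful on $\mathcal C_N$.
\end{enumerate}
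\end{theorem}
\begin{proof}
By passing to a direct sum, we may use the same $\bar H$ and $\bar W$ for finitely many modules. Proposition~\ref{prop:SW} and the semisimplicity of $H_N$ show that $\bar W$ is projective over $\bar H$, and (1) follows.

For (2), we have
$$F(M\circ M')=(M\otimes M')\otimes_{\widehat H_N\otimes\widehat H_{N'}}\mathbb W_{N+N'}.$$
The module $\mathbb W_{N+N'}$ is obtained from $\mathbb W_N\otimes\mathbb W_{N'}$ by inverting $\prod_{i\leqslant N<j}(1-x_ix_j)$. This element is central in $\widehat H_N\otimes\widehat H_{N'}$ and is invertible on $M\otimes M'$. So the right side is $F(M)\otimes F(M')$, and the two actions of $\Uq(\Lp)$ agree by \eqref{eq:Hopf} and \eqref{eq:rho}.

By the theorem of Sergeev \cite{Se84} and Berele--Regev \cite{BR87}, the $\mathfrak S_N$-module $V^{\otimes N}$ contains exactly the Specht modules with $\nu_{n+1}\leqslant n$. By specialization, the same holds for $H_N$. Together with (1), this gives the criterion in (3).

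The module $\bar W$ is finitely generated and projective over the finite-dimensional algebra $\bar H$. Hence $-\otimes_{\bar H}\bar W$ takes the irreducible modules that it does not kill to pairwise non-isomorphic irreducible $\End_{\bar H}(\bar W)$-modules. By Proposition~\ref{prop:SW}, they remain so over $\Uq(\hp)$. This proves (3).

If $N<(n+1)^2$, every partition of $N$ satisfies $\nu_{n+1}\leqslant n$. Then $V^{\otimes N}$ is a projective generator for $H_N$, and so $\bar W$ is one for $\bar H$. Now (4) follows from Morita theory and Proposition~\ref{prop:SW}.
\end{proof}

\begin{corollary}
Let $\nu$ be a partition of $N$ with $\nu_{n+1}\leqslant n$, and let $a\in\CC^\times$ with $a\neq\pm1$. The $\Uq(\p)$-module $\mathsf S^\nu\otimes_{H_N}V^{\otimes N}$ extends to an irreducible $\Uq(\hp)$-module with spectral parameters in $aq^{2\mathbb Z}$.
\end{corollary}
\begin{proof}
Pull $\mathsf S^\nu$ back along the evaluation homomorphism $\widehat H_N\to H_N$ that sends $x_N$ to $a$. The eigenvalues of the $x_i$ lie in $aq^{2\mathbb Z}$, so Theorem~\ref{thm:SW} applies with $\Sigma=\{a\}$.
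\end{proof}

\begin{remark}
Let $V(a)$ be the module given by $\rho_1$ at $x_1=a$. Suppose that $a_1,\ldots,a_N\in\bA$ take values in $\Sigma$ at $q=1$. Theorem~\ref{thm:SW} then determines the composition factors of $V(a_1)\otimes\cdots\otimes V(a_N)$, with their multiplicities and characters, from those of a principal series module of $\widehat H_N$.

Some condition on the products $a_ia_j$ is necessary. The residue of the Yang--Baxter equation at $xy=1$ shows that $\mc$ is a homomorphism $V(a)\otimes V(a^{-1})\to V(a^{-1})\otimes V(a)$ for generic $a$. It has rank one. So these modules are reducible, although the corresponding $\widehat H_2$-module is irreducible.
\end{remark}

\end{document}
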